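\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
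\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Generic absence of bound states]{Generic Absence of Bound States for Many-Electron Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Ravenhall argued in 1951 that the Dirac Hamiltonian of two or more interacting electrons has no bound states. We prove this for generic external fields. There is a residual set of real Schwartz functions $w$ such that, for every $t\neq0$, adding $tw$ to the one-electron potential leaves the Dirac-Coulomb operator without any eigenvalue. The same $w$ works for all electron numbers $N\geq2$, all nuclear charges and positions, all nonzero values of the fine structure constant and all self-adjoint extensions. For these fields, the exact block-diagonalization of the one-electron Dirac operator has no many-electron counterpart with bound states in the electronic block. The case $t=0$ is not decided here. The results follow from a general theorem on Dirac particles with pair interactions.
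\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Relativistic calculations for atoms and molecules start from the Dirac-Coulomb operator. With $\hbar=c=1$ and unit electron mass it reads
\begin{equation}\label{DC}
H=\sum_{j=1}^N\big(\al_j\cdot p_j+\beta_j+\Phi(x_j)\big)+\sum_{i<j}\frac{\gamma}{|x_i-x_j|},
\qquad \Phi(y)=-\sum_{\nu=1}^K\frac{\gamma Z_\nu}{|y-R_\nu|}.
\end{equation}
Here $p_j=-\I\nabla_{x_j}$, the nuclei have charges $Z_\nu$ and positions $R_\nu$, and $\gamma\approx1/137$ is the fine structure constant. The operator acts in
\[
\cH=L^2(\R^{3N},\Sp),\qquad \Sp=(\C^4)^{\otimes N},
\]
or in the antisymmetric subspace of $\cH$. The symbols $\al_j,\beta_j$ stand for the Dirac matrices
\[
\al=\begin{pmatrix}0&\sigma\\ \sigma&0\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
in the $j$-th factor of $\Sp$, where $\sigma$ is the vector of Pauli matrices.

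For $N=1$ the operator has a spectral gap, which allows one to separate the electronic states from the states of negative energy. Langer and Tretter \cite{LT} constructed an exact block-diagonalization for bounded potentials. Siedentop and Stockmeyer \cite{SS} treated the Coulomb potential and proved that the Douglas-Kroll-He\ss\ (DKH) approximations converge to the electronic block. Cuenin \cite{Cu}, whose paper is our starting point, extended both results to larger charges and to general classes of potentials. The bound states of the atom are the eigenvalues of the electronic block.

Chemistry needs $N\geq2$, and then there is no gap. One electron can descend into the negative continuum while another takes up the energy. Brown and Ravenhall \cite{BR} concluded that the interaction should dissolve every bound state of \eqref{DC}. Their argument is the standard reason for replacing \eqref{DC} by projected, or no-pair, operators \cite{Su}. These do have bound states \cite{MS}, and the many-electron DKH theorem of Huber and Stockmeyer \cite{HS} concerns a projected operator. Whether the projection could be replaced by an exact transformation of \eqref{DC} depends on whether Brown and Ravenhall were right.

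Their claim has numerical support \cite{PBK} and is among the open problems collected by Derezi\'nski \cite{De}. Okaji, Kalf and Yamada \cite{OKY} state that, for $N=2$ and one nucleus, the operator is essentially self-adjoint and has no eigenvalues. Deckert and Oelker \cite{DO} found a gap in that proof of self-adjointness, and they constructed a self-adjoint extension for two particles in a bounded external field. We use neither paper. We know of no published proof of the absence of eigenvalues for $N\geq3$ or for several nuclei.

We prove the claim for generic external fields. For a residual set of real Schwartz functions $w$ and every $t\neq0$, the operator
\begin{equation}\label{DCw}
H+t\sum_{j=1}^Nw(x_j)
\end{equation}
has no eigenvalues. The main features are the following.
\begin{itemize}
\item No coupling constant has to be small. The physical value of $\gamma$ and all nuclear charges are covered.
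\item All real energies are covered, including thresholds.
\item One function $w$ serves for all $N\geq2$ and all molecules at once.
\item There is not even a square-integrable solution of the eigenvalue equation away from the collision points. The result therefore holds for every self-adjoint extension.
\end{itemize}
We do not settle the case $t=0$. The functions $w$ come from Baire's theorem. They may decay as fast as one wishes, but we do not obtain radial or compactly supported ones.

Embedded eigenvalues are known to disappear generically in other settings, see Colin de Verdi\`ere \cite{CdV} and Agmon, Herbst and Skibsted \cite{AHS}; compare also \cite{Si}. The difficulty here is that only a function of three variables may be varied. If the electrons did not interact, sums of discrete one-electron eigenvalues would be embedded eigenvalues that survive \emph{every} small perturbation of the form \eqref{DCw}. The proof must therefore detect the interaction, and it must do so without any knowledge of the eigenfunction.

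We add to $w$ a very weak potential that oscillates at a high frequency $k$. In $N$-th order it gives all electrons large momenta, in such a way that positive and negative kinetic energies cancel. The resulting wave escapes to infinity, which a bound state cannot allow. The amplitude of this process vanishes to all orders in $1/k$ for independent electrons. With interaction, its leading term has order $k^{-4(N-1)}$ and is a sum over spanning trees of products of mixed second derivatives of the potential. For $N=2$ it is proportional to
\[
k^{-4}\,(\al_1\cdot\nabla_1^\perp)(\al_2\cdot\nabla_2^\perp)\frac{\gamma}{|x_1-x_2|},
\]
where $\perp$ denotes the part orthogonal to the momentum of the electron. We show that the ranges of these matrices span $\Sp$ as the directions of the momenta vary. This forces the eigenfunction to vanish.

Several ingredients are borrowed. The cancellation is a linked cluster property in the sense of \cite{Go}. The estimate at infinity is a radial point estimate in the style of \cite{Me,VZ}. The test functions come from geometric optics \cite{La}, and the category argument is Fort's \cite{Fo}. Related ideas are the use of interacting waves as local probes \cite{KLU} and the principle that singular potentials must scatter \cite{BPS}.

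Section 2 collects the analytic tools. The general theorems are stated in Section 3 and applied to atoms and molecules in Section 4. They are proved in Section 5.

\section{Preliminaries}

\subsection{Notation}
Throughout, $N\geq2$, $[N]=\{1,\dots,N\}$ and
\[
H_0=\sum_{j=1}^N(\al_j\cdot p_j+\beta_j).
\]
Scalar products $(\cdot,\cdot)$ are linear in the first argument, and the dot product on $\C^3$ is bilinear. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. For an open set $G$, let $\cA(G)$ be the space of smooth scalar or matrix functions $f$ with
\[
\sup_{x\in G}\,\langle x\rangle|\partial^\mu f(x)|<\infty\quad\text{for every multi-index }\mu .
\]
A matrix on $\Sp$ is called \emph{additive} if it is a sum of matrices each of which acts on one factor only. Scalars are additive. For $v\in\R^{3N}\setminus\{0\}$ and $\rho>1$ we put
\[
\cC(v,\rho)=\big\{x:\ |x|>\rho,\ \big|x/|x|-v/|v|\big|<1/\rho\big\}.
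\]
The notation $O(k^{-\infty})$ means $O(k^{-M})$ for every $M$. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\subsection{Resonant frequencies}
Fix $\om_2,\dots,\om_N>0$, linearly independent over $\mathbb Q$, and put $\om_1=\om_2+\dots+\om_N$. With $\tau^0=(1,-1,\dots,-1)$ we have, for $\ell\in\Z^N$,
\begin{equation}\label{relation}
\sum_j\ell_j\om_j=0\quad\Longleftrightarrow\quad \ell\in\Z\tau^0 .
\end{equation}
Let $n=(n_1,\dots,n_N)$ be unit vectors in $\R^3$. For $\tau\in\{\pm1\}^N$ and $m\in\Z^N$ put
\begin{gather*}
\xi_j=\om_jn_j,\qquad A_j=\al_j\cdot\xi_j,\qquad \Pi_\tau=\prod_j\tfrac12(1+\tau_j\,\al_j\cdot n_j),\qquad \Pi=\Pi_{\tau^0},\\
\Xi_m=(m_1\xi_1,\dots,m_N\xi_N),\qquad \Lambda_m=\sum_jm_jA_j,\qquad |m|=\sum_j|m_j| .
\end{gather*}
On $\ran\Pi_\tau$ the matrix $\Lambda_m$ equals $\sum_j\tau_jm_j\om_j$. We call $m\neq0$ \emph{resonant} if $|m_1|=\dots=|m_N|$. By \eqref{relation}, $\Lambda_m$ is invertible for all other $m\neq0$. For resonant $m$,
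\begin{equation}\label{kernel}
\ker\Lambda_m=\ran(\Pi_\tau+\Pi_{-\tau}),\qquad \tau_j=\tau^0_j\sgn m_j,
\end{equation}
and we define the velocity $v_m=(\tau_1n_1,\dots,\tau_Nn_N)$. Subsets $S\subset[N]$ are identified with their indicator vectors, so that $\Lambda_S=\sum_{j\in S}A_j$.

\subsection{Absence of radiation}
A square-integrable solution carries no high-frequency waves to or from infinity.

\begin{proposition}\label{radiation}
Let $m$ be resonant, $v=\pm v_m$ and $\rho>1$. There is $\rho'>\rho$ with the following property. Let $V\in\cA(\cC(v,\rho))$ be Hermitian and additive, and let $E\in\R$. If $\psi\in\cH$, $\|\psi\|\leq1$ and $(H_0+V-E)\psi=0$ in $\cC(v,\rho)$, then
\[
(\e^{\I k\Xi_m\cdot x}b,\psi)=O(k^{-\infty}),\qquad b\in C_c^\infty(\cC(v,\rho'),\Sp).
\]
The estimate is uniform in $\psi$ and for $V,E,b$ in bounded sets.
\end{proposition}

\begin{proof}
We use the semiclassical calculus with $h=1/k$: the composition formula, $L^2$-boundedness and the G\aa rding inequality \cite[Chapter 4]{Zw}. The class $S(1)$ consists of the symbols with bounded derivatives of all orders.

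\medskip
Choose a smooth $\chi$ supported in $\cC(v,\rho)$, homogeneous of degree zero for large $|x|$, and equal to one on some $\cC(v,\rho_1)$. Put $\phi=\chi\psi$. After cutting off $V$ outside $\supp\chi$ we have $V\in\cA(\R^{3N})$ and
\[
(H_0+V-E)\phi=f:=[H_0,\chi]\psi,\qquad [H_0,\chi]\in\cA(\R^{3N}).
\]
Let $x^\perp$ be the part of $x$ orthogonal to $v$, and set
\[
q(x)=x\cdot v/|v|-\langle\kappa x^\perp\rangle .
\]
For large $\kappa$ and $R$, the set $\{q\geq R\}$ lies in $\cC(v,\rho_1)$. Choose $\rho'$ such that $q>R+1$ on $\cC(v,\rho')$. All derivatives of $q$ of positive order are bounded, and $v\cdot\nabla q=\sqrt N$.

\medskip
We have $H_0=\sum_\tau\mathcal E_\tau P_\tau$ with the Fourier multipliers
\[
\mathcal E_\tau=\sum_j\tau_j\langle p_j\rangle,\qquad P_\tau=\prod_j\frac12\Big(1+\tau_j\frac{\al_j\cdot p_j+\beta_j}{\langle p_j\rangle}\Big).
\]
As functions of $\eta=hp$, both $P_\tau$ and $e_\tau:=h\mathcal E_\tau=\sum_j\tau_j(|\eta_j|^2+h^2)^{1/2}$ are smooth near $\eta=\Xi_m$, uniformly in $h$. By \eqref{relation} there is a ball $\mathcal W$ about $\Xi_m$ on which, for small $h$,
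\[
|e_\tau|\geq c>0\quad(\tau\neq\pm\tau^0),\qquad |\nabla e_\tau(\eta)\cdot\nabla q(x)|\geq\tfrac12\quad(\tau=\pm\tau^0).
\]
For the second inequality, note that $\nabla e_{\pm\tau^0}$ is close to $\pm v_m$.

Consider pairs $(\zeta,\theta)$ of smooth functions with values in $[0,1]$, where $\theta\in C_c^\infty(\mathcal W)$, $\zeta=0$ near $(-\infty,R]$ and $\zeta=1$ on $[R+1,\infty)$. Given one pair, choose another with $\zeta_1=1$ near $\supp\zeta$ and $\theta_1=1$ near $\supp\theta$. Put $Q=\zeta_1(q)\theta_1(hp)$ and $X=\|Q\phi\|$. We claim that
\begin{equation}\label{gain}
\|\zeta(q)\theta(hp)\phi\|^2\leq ChX^2+O(h^\infty).
\end{equation}
Iteration of \eqref{gain} gives $\zeta(q)\theta(hp)\phi=O(h^\infty)$ for every pair. This proves the proposition: if $\theta=1$ near $\Xi_m$, then $\theta(hp)\zeta(q)$ changes $\e^{\I k\Xi_m\cdot x}b$ only by $O(h^\infty)$.

\medskip
Call an operator $T$ \emph{localized} if, up to $O(h^M)$ for any $M$, it has a symbol in $S(1)$ supported in $\supp\zeta(q)\times\supp\theta$. Then $T$, $TQ$ and $Q^*T$ agree up to $O(h^\infty)$, and $Tf=O(h^\infty)$. If $\tau\neq\pm\tau^0$, then
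\[
\theta_1(hp)P_\tau\phi=h\,\theta_1(hp)e_\tau^{-1}P_\tau\big(f+(E-V)\phi\big).
\]
Hence every localized $T$ satisfies
\begin{equation}\label{elliptic}
\|T\theta_1(hp)P_\tau\phi\|\leq ChX+O(h^\infty),\qquad \tau\neq\pm\tau^0 .
\end{equation}

Now let $\tau=\pm\tau^0$, $\Theta=\theta(hp)P_\tau$ and $u=\Theta\phi$. For $0<\eps\leq1$ put
\[
\zeta_\eps(r)=\zeta(r)\e^{-\eps r},\qquad g(x)=\int_R^{q(x)}\zeta_\eps(r)^2\,dr .
\]
The function $g$ is bounded. Uniformly in $\eps$, we have $|g|\leq C\langle x\rangle$, and the derivatives of $g$ of positive order are bounded. The estimates below are therefore uniform in $\eps$. Pair the equation $(\mathcal E_\tau-E)u=\Theta(f-V\phi)$ with $gu$ and take imaginary parts. Since $E$ is real and $g\Theta[H_0,\chi]=O(h^\infty)$, we obtain
\begin{equation}\label{virial}
\big|\big(\I[\theta_1(hp)\mathcal E_\tau,g]u,u\big)\big|=2\,\big|\operatorname{Im}(\Theta g\Theta V\phi,\phi)\big|+O(h^\infty).
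\end{equation}

The operator $\Theta g\Theta V$ is localized, with principal symbol $g\theta^2\sum_{\tau'}P_\tau VP_{\tau'}$. The term $\tau'=\tau$ is Hermitian. The term $\tau'=-\tau$ vanishes, because $V$ is additive and $N\geq2$. The other terms are covered by \eqref{elliptic}. Thus the right side of \eqref{virial} is at most $ChX^2+O(h^\infty)$.

Choose a scalar $b_0\in S(1)$ with $b_0\geq\frac12$ and $b_0=|\nabla e_\tau\cdot\nabla q|$ for $\eta\in\supp\theta$. Then
\[
\Theta\,\I[\theta_1(hp)\mathcal E_\tau,g]\,\Theta=\pm\Theta\zeta_\eps(q)\Op(b_0)\zeta_\eps(q)\Theta+hT
\]
with $T$ localized. The G\aa rding inequality gives $\|\zeta_\eps(q)u\|^2\leq ChX^2+O(h^\infty)$. Let $\eps\to0$ and sum over $\tau$, using \eqref{elliptic} for $\tau\neq\pm\tau^0$. This proves \eqref{gain}.
\end{proof}

\subsection{Geometric optics}
Let $\cU=\cU_1\times\dots\times\cU_N$, where $\cU_j\subset\R^3$ is an infinite open cylinder with axis parallel to $n_j$. Let $V$ be smooth and additive on $\cU$, and put
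\[
L=H_0+V-E,\qquad L_m=\e^{-\I k\Xi_m\cdot x}L\,\e^{\I k\Xi_m\cdot x}=L+k\Lambda_m .
\]
The matrix $\beta_j$ and the components of $\al_j$ orthogonal to $n_j$ anticommute with $\al_j\cdot n_j$. Hence, for resonant $m$ and $\tau$ as in \eqref{kernel},
\begin{equation}\label{transport}
\Pi_{\pm\tau}L\Pi_{\pm\tau}=\pm(v_m\cdot p)\Pi_{\pm\tau}+\Pi_{\pm\tau}(V-E)\Pi_{\pm\tau},\qquad \Pi_{\mp\tau}L\Pi_{\pm\tau}=0 .
\end{equation}
These are ordinary differential operators along the lines parallel to $v_m$. A \emph{leading amplitude} is a smooth solution $a_0:\cU\to\ran\Pi$ of $\Pi La_0=0$ whose initial value on the hyperplane $v_{[N]}\cdot x=0$ has compact support in $\cU$. The initial value can be chosen freely.

\begin{proposition}\label{optics}
Let $m\neq0$, $b\in C_c^\infty(\cU,\Sp)$, $M'\in\mathbb N$ and $\rho'>1$. There are polynomials $a,b',b''$ in $1/k$, with coefficients in $C_c^\infty(\cU,\Sp)$, such that
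\[
L_ma=b+b'+k^{-M'}b'' .
\]
If $m$ is resonant, then $b'$ is supported in $\cC(v_m,\rho')\cup\cC(-v_m,\rho')$. Otherwise $b'=0$. For $m=[N]$ and $b=0$, the constant term of $a$ can be made to agree with a given leading amplitude on a given compact set. The coefficients stay in bounded sets when the data do.
\end{proposition}

\begin{proof}
We solve $\Lambda_ma_0=0$, $\Lambda_ma_1+La_0=b$ and $\Lambda_ma_{d+1}+La_d=0$ for $d\geq1$, and take $a=\sum_{d\leq M'}k^{-d}a_d$. If $\Lambda_m$ is invertible, this is immediate.

Let $m$ be resonant. The component of $a_d$ orthogonal to $\ker\Lambda_m$ is determined by $a_{d-1}$ and $b$. By \eqref{transport}, the solvability condition for $a_{d+1}$ is a linear ordinary differential equation for the remaining component of $a_d$. We solve it with zero initial value on $v_m\cdot x=0$, except when $a_0$ is prescribed. All $a_d$ are then supported in $K_0+\R v_m$ for a compact set $K_0\subset\cU$. Finally, multiply $a$ by a compactly supported function of $v_m\cdot x$ that equals one on a long interval. The commutator with this cutoff is $b'$.
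\end{proof}

\subsection{Points of continuity}
The following fact is due to Fort \cite{Fo}.

\begin{proposition}\label{fort}
Let $\cX$ be a complete metric space and $\mathcal M$ a compact metric space. Let $w\mapsto\mathcal S(w)$ be a map from $\cX$ to the nonempty subsets of $\mathcal M$ whose graph is closed. Then there is a residual set of $w$ such that
\[
w_i\to w,\quad z\in\mathcal S(w)\qquad\Longrightarrow\qquad\dist(z,\mathcal S(w_i))\to0 .
\]
\end{proposition}

\begin{proof}
For fixed $z$, the bounded function $w\mapsto\dist(z,\mathcal S(w))$ is lower semicontinuous. Its points of continuity therefore form a residual set. Intersect these sets over a countable dense set of $z$, and use that the distance is $1$-Lipschitz in $z$.
\end{proof}

\section{Main results}

We consider a compact family of systems, in order to treat all values of the physical parameters together.

\begin{hypothesis}\label{hyp}
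Let $\cK$ be a compact metric space. For $s\in\cK$ let $\cZ_s=\{R_1(s),\dots,R_K(s)\}\subset\R^3$, where the $R_\nu$ are continuous and $K=0$ is allowed. Let $\Phi_s$ be a Hermitian $4\times4$ matrix function on $\R^3\setminus\cZ_s$, and let $U_s$ be a real even function on $\R^3\setminus\{0\}$. Assume the following.
\begin{itemize}
\item[\rm i)] $\Phi_s(y)$ and $U_s(y)$ are continuous in $(s,y)$ and smooth in $y$.
\item[\rm ii)] For every $r>0$, the seminorms of $\Phi_s$ in $\cA(\{\dist(y,\cZ_s)>r\})$ and of $U_s$ in $\cA(\{|y|>r\})$ are bounded uniformly in $s$.
\item[\rm iii)] For every $s$, the Hessian of $U_s$ is nonzero almost everywhere.
\end{itemize}
\end{hypothesis}

Nothing is assumed about the strength of the singularities. Put
\begin{gather*}
\Omega_s=\{x\in\R^{3N}:\ x_j\notin\cZ_s\text{ for all }j,\ \ x_i\neq x_j\text{ for }i\neq j\},\\
H_s(w)=H_0+\sum_{j}\big(\Phi_s(x_j)+w(x_j)\big)+\sum_{i<j}U_s(x_i-x_j),
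\end{gather*}
where $\Phi_s(x_j)$ acts on the $j$-th factor of $\Sp$. By an \emph{$L^2$-solution} for $H_s(w)$ we mean a function $\psi\in\cH$ such that, for some $E\in\R$,
\begin{equation}\label{eigen}
(H_s(w)-E)\psi=0\quad\text{in the sense of distributions on }\Omega_s .
\end{equation}
We impose no boundary conditions and no permutation symmetry.

Let $O\subset\R^3$ be open. A \emph{space of perturbations for $O$} is a Fr\'echet space $\cX$ of real functions with continuous inclusions
\[
C_c^\infty(O,\R)\subset\cX\subset\cA(\R^3).
\]
The real Schwartz space is an example for $O=\R^3$.

\begin{theorem}\label{main}
Assume Hypothesis {\rm\ref{hyp}}, and let $\cX$ be a space of perturbations for $\R^3$. There is a residual set $\cG\subset\cX$ such that $H_s(tw)$ has no nonzero $L^2$-solution whenever
\[
w\in\cG,\qquad t\in\R\setminus\{0\},\qquad s\in\cK,\qquad N\geq2 .
\]
\end{theorem}

This is the case $O=\R^3$ of a local statement.

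\begin{theorem}\label{local}
Assume Hypothesis {\rm\ref{hyp}}, and let $\cX$ be a space of perturbations for $O$. There is a residual set $\cG\subset\cX$ such that, for $w\in\cG$, $t\neq0$, $s\in\cK$ and $N\geq2$, every $L^2$-solution for $H_s(tw)$ vanishes almost everywhere on $O^N$.
\end{theorem}

\begin{remark}
Theorem \ref{main} is false for $N=1$, since discrete eigenvalues in the gap persist for small $t$. Taking products of eigenfunctions shows that it is also false for $U_s=0$.
\end{remark}

\begin{remark}
Countable intersections of residual sets are residual. Both theorems therefore hold for countable unions of compact families. In particular, once $w\in\cG$ is fixed, no tuning of the parameters of the family produces a bound state.
\end{remark}

\section{Application to Dirac-Coulomb operators}

\subsection{Atoms and molecules}
We allow the nuclear potential
\begin{equation}\label{nuclei}
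\Phi=-\gamma\,\varrho*|\cdot|^{-1},\qquad \varrho=\sum_{\nu=1}^KZ_\nu\varrho_\nu,
\end{equation}
where each $\varrho_\nu$ is either the unit point mass at $R_\nu$ or a normalized Gaussian centered at $R_\nu$. Let $\Omega$ be the set of configurations without collisions. We regard \eqref{DCw} as a symmetric operator on $C_c^\infty(\Omega,\Sp)$ in $\cH$, or on the antisymmetric test functions in the antisymmetric subspace.

\begin{corollary}\label{molecules}
Let $\cX$ be a space of perturbations for $\R^3$. There is a residual set $\cG\subset\cX$ such that the following holds for all $w\in\cG$, $t\neq0$, $N\geq2$, $\gamma\neq0$ and all potentials \eqref{nuclei}. The operator \eqref{DCw} has self-adjoint extensions, and none of them has an eigenvalue. For every such extension $\widetilde H$ and every vector $\phi$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\big|(\e^{-\I r\widetilde H}\phi,\phi)\big|^2\,dr=0 .
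\]
\end{corollary}

\begin{proof}
Fix the numbers of point nuclei and of Gaussian nuclei. Let the charges and positions vary in compact sets, the widths in a compact subset of $(0,\infty)$, and $\gamma$ in a compact subset of $\R\setminus\{0\}$. Hypothesis \ref{hyp} holds, since the Hessian of $\gamma/|y|$ vanishes nowhere. Countably many such families cover all cases. Let $\cG$ be the intersection of the sets given by Theorem \ref{main}.

An eigenfunction of any self-adjoint extension satisfies \eqref{eigen}. In the antisymmetric case this holds because antisymmetrization preserves $C_c^\infty(\Omega,\Sp)$ and commutes with the operator. Thus there are no eigenvalues, and the limit follows from Wiener's theorem.

For existence, compose complex conjugation with $\operatorname{diag}(\sigma_2,\sigma_2)^{\otimes N}$. This antiunitary map preserves the domain and commutes with the operator. It exchanges the two deficiency spaces, so they have the same dimension.
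\end{proof}

\begin{remark}
For Gaussian nuclei of positive charge, the perturbation can be read as a change of nuclear shape. Let $\cX$ be defined by the seminorms $\s\!up_y\e^{|y|^4}|\partial^\mu w(y)|$. Then $\Phi+tw$ is the potential of the density $\varrho+t\Delta w/(4\pi\gamma)$. This density has the same total charge as $\varrho$, and its relative deviation from $\varrho$ is $O(t)$ uniformly in space.
\end{remark}

\begin{remark}
Hypothesis \ref{hyp} also admits terms $\al\cdot\mathbf A$ with a decaying vector potential, such as that of a nuclear magnetic moment. It does not admit constant magnetic fields or the Breit interaction.
\end{remark}

\subsection{Block-diagonalization and the DKH method}
The one-electron results of \cite{LT,Cu} hold for whole neighborhoods of potentials. The next corollary shows that they have no many-electron analogue in which the electronic block retains a bound state.

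\begin{corollary}
Let $\widetilde H$ be as in Corollary {\rm\ref{molecules}}. Suppose that $T^{-1}\widetilde HT=Z_+\oplus Z_-$ for a bounded and boundedly invertible $T$. Then $Z_+$ has no eigenvalues.

Suppose in addition that $T$ is unitary, and that self-adjoint operators $h_i$ converge to $Z_+$ in the norm-resolvent sense. If each $h_i$ has only discrete spectrum in an open interval $J$, then every compact subset of $J$ lies in the resolvent set of $h_i$ for large $i$.
\end{corollary}

\begin{proof}
The first claim is immediate. For $f\in C_c(J)$, the operators $f(h_i)$ have finite rank and converge in norm to $f(Z_+)$, which is therefore compact. Since $Z_+$ is self-adjoint and has no eigenvalues, $f(Z_+)=0$. Thus $\|f(h_i)\|\to0$.
\end{proof}

\section{Proofs of the main results}

\subsection{The amplitude of order $N$}
This subsection and the next are algebraic. Let
\[
\mathsf H=\sum_j\big(\al_j\cdot p_j+M_j(x_j)\big)+W(x),
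\]
where $M_j$ is a smooth matrix function acting on the $j$-th factor and $W$ is a smooth scalar function. Let $\chi_j=\chi_j(x_j)$ be smooth scalar functions. Complex values are allowed. Write $\Lambda=\Lambda_{[N]}$. For $S\subset[N]$ we look for formal series $Y_S=\sum_{d\geq0}k^{-d}Y_S^{(d)}$ of differential operators with $Y_{[N]}=1$ and
\begin{equation}\label{intertwine}
(\mathsf H+k\Lambda_S)Y_S+\sum_{j\notin S}\chi_jY_{S\cup\{j\}}=Y_S(\mathsf H+k\Lambda).
\end{equation}
One may think of $S$ as the set of electrons with large momentum. For $S\neq[N]$ we take $Y_S^{(0)}=0$ and have to solve
\begin{equation}\label{recursion}
Y_S^{(d+1)}\Lambda-\Lambda_SY_S^{(d+1)}=[\mathsf H,Y_S^{(d)}]+\sum_{j\notin S}\chi_jY^{(d)}_{S\cup\{j\}} .
\end{equation}

The eigenvalues of the map $Y\mapsto Y\Lambda-\Lambda_SY$ have the form $\sum_j\ell_j\om_j$, with $\ell_j$ even for $j\in S$ and odd for $j\notin S$. By \eqref{relation}, \eqref{recursion} is uniquely solvable if $S\neq\emptyset$. For $S=\emptyset$ there is a resonance. We remove it temporarily by replacing $\om_1$ with $\om_1+\eps$, for small $\eps\neq0$. Then $\Lambda\Pi=\eps\Pi$ and all $Y_S$ are uniquely determined. Their coefficients are rational in $\eps$, and they are regular at $\eps=0$ if $S\neq\emptyset$.

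Put
\[
d_0=4N-3,\qquad B_{ij}(x)=\nabla_{x_i}\otimes\nabla_{x_j}W(x)\in\C^3\otimes\C^3\quad(i<j).
\]

\begin{lemma}\label{trees}
Suppose that $W$ is a sum of functions of at most two of the $x_j$. Then the operators $Y_\emptyset^{(d)}$ with $d<d_0$, and the operator $F=Y_\emptyset^{(d_0)}\Lambda$, have limits as $\eps\to0$. In the limit,
\begin{equation}\label{Fformula}
F\Pi=\chi_1\cdots\chi_N\,\cF(n,B(x)),\qquad \cF(n,B)=\sum_{\mathcal T}\cF_{\mathcal T}(n,B).
\end{equation}
The sum runs over the trees $\mathcal T$ with vertex set $[N]$. The matrix $\cF_{\mathcal T}=\cF_{\mathcal T}\Pi$ is continuous in $n$ and is a multilinear function of the $B_{ij}$ with $\{i,j\}$ an edge of $\mathcal T$. It does not depend on the $M_j$ or the $\chi_j$.
\end{lemma}

\begin{proof}
Let $W$ be arbitrary at first. Write all operators with $p$ on the right. By \eqref{recursion}, $Y_S^{(d)}$ is a universal polynomial in $p$ and in the derivatives of $W$, of the $\chi_j$ and of the entries of the $M_j$. Its coefficients are matrices that are rational in $\eps$ and polynomial in $n$. Give $p$ the weight one, and give a derivative of order $r\geq0$ of one of these functions the weight $r+1$. Then $Y_S^{(d)}$ is homogeneous of weight $d$, and it is linear in each $\chi_j$ with $j\notin S$.

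To a monomial we attach a graph on $[N]$. We join $i$ and $j$ if some factor is a derivative of $W$ that involves both $x_i$ and $x_j$. We claim that, in $Y_\emptyset^{(d)}$, the coefficient of a monomial with disconnected graph is regular at $\eps=0$.

Split $[N]$ into nonempty sets $I$ and $I'$, and suppose that $W$ is the sum of a function of $(x_j)_{j\in I}$ and a function of $(x_j)_{j\in I'}$. Let $Y^I$ and $Y^{I'}$ solve \eqref{intertwine} for the two subsystems. They are regular at $\eps=0$ for all subsets, including the empty one, because by \eqref{relation} the numbers $\om_j$, $j\in I$, are linearly independent over $\mathbb Q$, and likewise for $I'$. The products $Y^I_{S\cap I}Y^{I'}_{S\cap I'}$ solve \eqref{intertwine}, so they equal $Y_S$. For such $W$, the derivatives that involve both groups of variables vanish, and all other derivatives at a point can be prescribed freely. This proves the claim.

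Now let $W$ be as in the lemma. Derivatives that involve three of the $x_j$ vanish. A nonvanishing monomial with connected graph therefore contains at least $N-1$ derivatives of $W$ of weight at least three, in addition to the $N$ factors coming from the $\chi_j$. Its weight is at least
\[
3(N-1)+N=d_0 .
\]
Equality holds only for $\chi_1\cdots\chi_N$ times a product of entries of the $B_{ij}$ along a tree. Hence $Y_\emptyset^{(d)}$ has a limit for $d<d_0$, and by \eqref{recursion} so does $F$. In $F\Pi=\eps Y_\emptyset^{(d_0)}\Pi$ the disconnected monomials tend to zero, and only trees remain. The coefficient of each tree monomial converges, because the $B_{ij}$ can be prescribed freely by taking $W$ quadratic. The limits are polynomial in $n$.
\end{proof}

\subsection{Nondegeneracy of the amplitude}

\begin{lemma}\label{span}
Let the $B_{ij}$ be real, with $B_{1l}\neq0$ for $l=2,\dots,N$. Then the ranges of $\cF(n,B)$, $n\in(S^2)^N$, span $\Sp$.
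\end{lemma}

\begin{proof}
Let $(e_1,e_2,e_3)$ be a positively oriented orthonormal basis of $\R^3$, and put
\[
e=\frac{e_1-\I e_2}{\sqrt2},\qquad \Sigma=\operatorname{diag}(\sigma\cdot e_3,\sigma\cdot e_3),\qquad P=\tfrac12(1+\Sigma).
\]
The matrices $\Sigma$ and $P$ act on the first factor of $\Sp$. Note that $e\cdot e=0$ and $P(\al_1\cdot e)=0$. Let $u=u_1\otimes\dots\otimes u_N\in\ran\Pi$, that is, $(\al\cdot n_j)u_j=\tau_j^0u_j$.

\medskip
\emph{Step 1: the star.} Let $f_2,\dots,f_N\in\C^3$. Let $B'_{1l}=e\otimes f_l$, and $B'_{ij}=0$ for $i\geq2$. We show that
\begin{equation}\label{star}
P\cF(n,B')u=c\,(n_1\cdot e)^{N-1}\,Pu_1\otimes\bigotimes_{l=2}^N(\al\cdot f_l^\perp)u_l,\qquad c>0,
\end{equation}
where $f_l^\perp=f_l-(f_l\cdot n_l)n_l$. For this we take
\[
M_j=0,\qquad\chi_j=1,\qquad W=(e\cdot x_1)\sum_{l\geq2}f_l\cdot x_l .
\]
By Lemma \ref{trees}, $\cF(n,B')$ is a constant matrix, multilinear in the $f_l$. We may therefore discard all other terms and evaluate at $x=p=0$. In this step $\om_1$ denotes the shifted value.

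On families $Y=(Y_S)$ define operators $\mathsf n_j$ and $\mathsf b_j$ as follows. For $j\in S$ put $(\mathsf n_jY)_S=Y_S$ and $(\mathsf b_jY)_S=0$. For $j\notin S$ put $(\mathsf n_jY)_S=0$ and $(\mathsf b_jY)_S=Y_{S\cup\{j\}}$. Then $\mathsf b_j^2=\mathsf n_j\mathsf b_j=0$ and $\mathsf b_j\mathsf n_j=\mathsf b_j$. Equation \eqref{intertwine} reads
\[
\mathbf LY=Y(\mathsf H+k\Lambda),\qquad \mathbf L=\mathsf H+\sum_j(kA_j\mathsf n_j+\mathsf b_j).
\]

For $l\geq2$ let $y_l=y_l(p_l)$ be the formal series that solves
\[
(\al_l\cdot p_l)y_l+1=y_l(\al_l\cdot p_l+kA_l).
\]
Up to terms of degree at least two in $p_l$,
\[
y_l=\frac{\al_l\cdot n_l}{k\om_l}+\frac{2\al_l\cdot p_l^\perp}{k^2\om_l^2} .
\]
Thus $D_l:=[f_l\cdot x_l,y_l]$ equals $2\I(k\om_l)^{-2}\al_l\cdot f_l^\perp$ at $p_l=0$. With $\mathbf T=\prod_{l\geq2}(1+y_l\mathsf b_l)$ we get
\[
\mathbf T^{-1}\mathbf L\mathbf T=\sum_j(\al_j\cdot p_j+kA_j\mathsf n_j)+\mathsf b_1+W+(e\cdot x_1)\sum_{l\geq2}D_l\mathsf b_l .
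\]
Put $\widetilde Y=\mathbf T^{-1}Y$. Then $\widetilde Y_{[N]}=1$. The difference $\widetilde Y_\emptyset-Y_\emptyset$ involves only the $Y_S$ with $S\neq\emptyset$, so it is regular at $\eps=0$. We may therefore compute $\cF$ from $\widetilde Y_\emptyset$.

Let $I=\{2,\dots,N\}\setminus S$. By induction, $\widetilde Y_S$ has degree at least one in each $f_l$ with $l\in I$. Its part of lowest degree solves the same system with $W$ deleted on both sides. That system does not contain $x_2,\dots,x_N$, so we may put $p_2=\dots=p_N=0$. On vectors with $A_l=-\om_l$ for all $l\geq2$, its solution is $Z_I^\nu\prod_{l\in I}D_l$. Here $\nu=1$ if $1\in S$, $\nu=0$ otherwise, and $Z_I^\nu$ acts on the first electron only.

Each term of interest now carries a single power of $k$, so we set $k=1$. Omitting the index of $\al_1,p_1,x_1$ and writing $\om_I=\sum_{l\in I}\om_l$, we have $Z_\emptyset^1=1$ and
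\[
(\al\cdot p+\nu A_1+\om_I)Z_I^\nu-Z_I^\nu(\al\cdot p+A_1)+(e\cdot x)\sum_{l\in I}Z^\nu_{I\setminus\{l\}}+(1-\nu)Z^1_I=0 .
\]
Introduce commuting variables $\lambda_2,\dots,\lambda_N$ with $\lambda_l^2=0$, and put
\[
Z^\nu=\sum_IZ_I^\nu\prod_{l\in I}\lambda_l,\qquad \mathsf D=\sum_l\om_l\lambda_l\partial_{\lambda_l},\qquad \varphi=\sum_l\frac{\lambda_l}{\om_l}.
\]
The substitution $Z^\nu=\e^{-\varphi\,e\cdot x}\widehat Z^\nu$ removes the term with $e\cdot x$ and replaces $p$ by $p+\I\varphi e$ in the left factor. The resulting equations are free of $x$. So $z^\nu=\widehat Z^\nu|_{p=0}\,u_1$ satisfies $z^1_\emptyset=u_1$ and
\begin{equation}\label{zeq}
(\om_1-\mathsf D)z^1=\al\cdot(\xi_1+\I\varphi e)\,z^1,\qquad (\om_1-\mathsf D)z^0=\I\varphi(\al\cdot e)z^0+z^1 .
\end{equation}

Let $I_*=\{2,\dots,N\}$. Since $\om_1-\om_{I_*}=\eps$ and $P(\al\cdot e)=0$, the second equation gives $\eps Pz^0_{I_*}=Pz^1_{I_*}$. Applying $P(\om_1-\mathsf D)$ to the first equation gives
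\[
(\om_1-\mathsf D)^2Pz^1=(\om_1^2+2\I\varphi\,\xi_1\cdot e)Pz^1 .
\]
In components,
\[
\om_I(2\om_1-\om_I)\,Pz^1_I=-2\I\,(\xi_1\cdot e)\sum_{l\in I}\om_l^{-1}Pz^1_{I\setminus\{l\}} .
\]
At $\eps=0$ we have $0<\om_I<2\om_1$ for $I\neq\emptyset$. By induction, $Pz^1_I$ is a positive multiple of $(-\I\,n_1\cdot e)^{|I|}Pu_1$. Multiplication by the factors $D_l$ proves \eqref{star}.

\medskip
\emph{Step 2: separating the star from the other trees.} Let $\mathcal L$ be the span in question. Let $R_\vartheta$ be the rotation by $\vartheta$ about $e_3$, and let
\[
G_\vartheta=\e^{-\I\vartheta\Sigma/2}=\e^{-\I\vartheta/2}P+\e^{\I\vartheta/2}(1-P).
\]
Rotating the position and the spinor of the first electron alone leaves $\sum_j\al_j\cdot p_j$ invariant. By the uniqueness of the solution of \eqref{intertwine},
\[
\cF\big((R_\vartheta n_1,n_2,\dots,n_N),B\big)G_\vartheta u=G_\vartheta\,\cF(n,R_\vartheta^{-1}B)u .
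\]
Here $R_\vartheta^{-1}$ acts on the first index of each $B_{1l}$ and leaves the other $B_{ij}$ unchanged. The left side lies in $\mathcal L$. The right side is a trigonometric polynomial in $\vartheta/2$, so all its Fourier coefficients lie in $\mathcal L$.

A tree with $r$ edges at the vertex $1$ contributes frequencies of modulus at most $r+\frac12$. Only the star centered at $1$ can therefore contribute to $\e^{-\I(N-1/2)\vartheta}$. We have $R_\vartheta^{-1}e=\e^{-\I\vartheta}e$, and the component of $B_{1l}$ along $e$ is $e\otimes f_l$ with $f_l=B_{1l}^{\rm t}\bar e$. The coefficient of $\e^{-\I(N-1/2)\vartheta}$ is thus the vector \eqref{star}. Taking $n_1=e_1$, we find
\begin{equation}\label{inL}
Pu_1\otimes\bigotimes_{l\geq2}(\al\cdot f_l^\perp)u_l\in\mathcal L
\end{equation}
for all $n_2,\dots,n_N$ and all $u\in\ran\Pi$ of product form.

\medskip
\emph{Step 3: conclusion.} Choose $e_1$ with $B_{1l}^{\rm t}e_1\neq0$ for all $l$. Since $B$ is real, $f_l\neq0$. The function $n_l\mapsto(f_l\cdot n_l)^2$ is not constant on $S^2$. So there is $n_l$ for which
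\[
(\al\cdot f_l^\perp)^2=f_l\cdot f_l-(f_l\cdot n_l)^2\neq0 .
\]
Using both $n_l$ and $-n_l$, we see that the $l$-th factors in \eqref{inL} span $\C^4$.

The matrix $\al\cdot e_1$ anticommutes with $\Sigma$. For $u_0\in\C^4$ with $Pu_0=u_0$, the vector $u_1=u_0+(\al\cdot e_1)u_0$ is thus admissible, and $Pu_1=u_0$. Hence $\ran P\subset\mathcal L$. The basis $(e_1,-e_2,-e_3)$ gives $\ran(1-P)\subset\mathcal L$.
\end{proof}

\subsection{The effect of an oscillating potential}
Assume Hypothesis \ref{hyp}. Fix $w\in\cX$, $s_0\in\cK$ and directions $n_1,\dots,n_N$, no two of which are parallel. Call $x^0\in\R^{3N}$ \emph{free} if the lines $x^0_j+\R n_j$ are pairwise disjoint and miss $\cZ_{s_0}$. The free points form an open set of full measure.

Let $x^0\in O^N$ be free. Choose cylinders $\cU_j$ about these lines whose closures are pairwise disjoint and miss $\cZ_s$ for all $s$ in a closed neighborhood $\cK_0$ of $s_0$. Then $\cU\subset\Omega_s$ for $s\in\cK_0$. Choose real functions $\chi_j\in C_c^\infty(\cU_j\cap O)$ and put
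\[
w_{k,M}(y)=2k^{-M}\sum_{j=1}^N\chi_j(y)\cos(k\,\xi_j\cdot y).
\]
Define $L=H_s(tw)-E$. Let $a_0=a_0^{s,t,E}$ be the leading amplitude for $L$ with a fixed initial value. Let $B^s(x)$ consist of the mixed Hessians of $\sum_{i<j}U_s(x_i-x_j)$.

\begin{proposition}\label{key}
Let $M\geq2N$ and $r\geq1$. There is a constant $C_M$ with the following property. Let $k\geq1$, $s\in\cK_0$, $|E|\leq r$ and $1/r\leq|t|\leq r$. If $\|\psi\|\leq1$ and $\big(H_s(t(w+w_{k,M}))-E\big)\psi=0$ on $\Omega_s$, then
\[
\big|\big(\chi_1(x_1)\cdots\chi_N(x_N)\,\cF(n,B^s)\,a_0^{s,t,E},\psi\big)\big|\leq C_M/k .
\]
\end{proposition}

\begin{proof}
All estimates below are uniform in $s,t,E,\psi$, and for test functions in bounded subsets of $C_c^\infty(\cU,\Sp)$. We absorb $t$ into the $\chi_j$; this multiplies the left side by $|t|^N$. Put $\delta=k^{-M}$ and
\[
\cI_m(b)=(\e^{\I k\Xi_m\cdot x}b,\psi),\qquad m\in\Z^N,\quad b\in C_c^\infty(\cU,\Sp).
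\]
Since the cylinders are disjoint, the added potential equals $2\delta\sum_j\chi_j(x_j)\cos(k\xi_j\cdot x_j)$ on $\cU$. Testing the equation gives
\begin{equation}\label{ladder}
\cI_m(L_mb)+\delta\sum_{j=1}^N\big(\cI_{m+\{j\}}(\chi_jb)+\cI_{m-\{j\}}(\chi_jb)\big)=0,
\end{equation}
where $\{j\}$ is the $j$-th unit vector.

Let $m$ be resonant. The components $\pm n_j$ of $v_m$ are nonzero and pairwise distinct. For large $\rho$, all $|x_j|$ and $|x_i-x_j|$ are therefore comparable to $|x|$ on $\cC(\pm v_m,\rho)$. On these cones the potential of $H_s(tw)$ is bounded in $\cA$, and $x_j\notin\supp\chi_i$ for all $i,j$. So Proposition \ref{radiation} applies. With $\rho'$ taken from there, the error $b'$ in Proposition \ref{optics} satisfies
\begin{equation}\label{far}
\cI_m(b')=O(k^{-\infty}).
\end{equation}

\medskip
We first show that
\begin{equation}\label{sizes}
\cI_m(b)=O(\delta^{|m|}).
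\end{equation}
We prove $\cI_m(b)=O(\delta^{\min(|m|,i)})$ for all $m$ and $b$ by induction on $i$. This is trivial if $i=0$ or $m=0$. For $m\neq0$, take $a$ from Proposition \ref{optics} with $M'=M(i+1)$. By \eqref{ladder} and \eqref{far},
\[
\cI_m(b)=-\delta\sum_{j,\pm}\cI_{m\pm\{j\}}(\chi_ja)+O(\delta^{i+1}).
\]
Since $|m\pm\{j\}|\geq|m|-1$, this gives the step from $i$ to $i+1$.

For $S\subset[N]$ put $\cJ_S=\delta^{-|S|}\cI_S$. By \eqref{sizes}, $\cJ_S(b)=O(1)$. In \eqref{ladder} with $m=S$, the terms whose index has length $|S|+1$ are $O(\delta^{|S|+2})$. Hence
\begin{equation}\label{down}
\cJ_S(L_Sb)+\sum_{j\in S}\cJ_{S\setminus\{j\}}(\chi_jb)=O(\delta^2).
\end{equation}

\medskip
Apply Lemma \ref{trees} to $\mathsf H=H_s(tw)$, with $M_j=\beta_j+\Phi_s(x_j)+tw(x_j)$ and $\eps=0$. Truncate $Y_S$ after the order $d_0$ if $S\neq\emptyset$, and $Y_\emptyset$ after the order $d_0-1$. By \eqref{recursion}, the truncated operators satisfy
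\begin{equation}\label{truncated}
L_SY_S+\sum_{j\notin S}\chi_jY_{S\cup\{j\}}-Y_SL_{[N]}=
\begin{cases}O(k^{-d_0}),&S\neq\emptyset,\\ k^{1-d_0}F+O(k^{-d_0}),&S=\emptyset.\end{cases}
\end{equation}
The error terms are differential operators of fixed order.

By Proposition \ref{optics} there is $a$ with $L_{[N]}a=b'+O(k^{-d_0})$ whose constant term equals $a_0$ near $\prod_j\supp\chi_j$. For $S\neq[N]$, the coefficients of $Y_S$ vanish unless $x_j\in\supp\chi_j$ for all $j\notin S$. Thus $Y_Sb'=0$. For $S=[N]$ we have $\cJ_{[N]}(b')=O(k^{-\infty})$ by \eqref{far}. Consequently
\[
\cJ_S(Y_SL_{[N]}a)=O(k^{-d_0})\quad\text{for all }S .
\]
Insert $b=Y_Sa$ in \eqref{down} and sum over $S$. Regrouping the terms and using \eqref{truncated} gives
\[
k^{1-d_0}\,(Fa,\psi)=O(k^{-d_0})+O(\delta^2).
\]
We have $\delta^2\leq k^{-d_0}$ and $Fa=F\Pi a_0+O(1/k)$. The claim follows from \eqref{Fformula}.
\end{proof}

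\subsection{The category argument}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{local}}]
It suffices to prove Theorem \ref{local}. By taking a countable intersection, we may fix $N$ and an integer $r$, and consider only $|E|\leq r$ and $1/r\leq|t|\leq r$. Let $\mathcal M$ be the set of $(\psi,s,t,E)$ with $\|\psi\|\leq1$, $s\in\cK$ and $t,E$ in these ranges. With the weak topology for $\psi$, it is a compact metrizable space. For $w\in\cX$ let
\[
\mathcal S(w)=\{(\psi,s,t,E)\in\mathcal M:\ (H_s(tw)-E)\psi=0\text{ on }\Omega_s\}.
\]
This set is nonempty, since $\psi=0$ is allowed. The graph of $\mathcal S$ is closed. Indeed, a test function on $\Omega_s$ is a test function on $\Omega_{s'}$ for all $s'$ near $s$, and on its support the potentials converge uniformly along any convergent sequence of parameters. Let $\cG$ be the residual set of Proposition \ref{fort}.

\medskip
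Let $w\in\cG$ and $(\psi,s_0,t_0,E_0)\in\mathcal S(w)$. Choose $n$, a free point $x^0\in O^N$, the functions $\chi_j$ and the initial value of $a_0$ as before Proposition \ref{key}. For $M\geq2N$ put $k_M=M(1+C_M)$. The derivatives of order $i$ of $w_{k_M,M}$ are $O(k_M^{i-M})$. So $w_{k_M,M}\to0$ in $C_c^\infty(O)$, and hence in $\cX$, as $M\to\infty$. By Proposition \ref{fort} there are
\[
(\psi_M,s_M,t_M,E_M)\in\mathcal S(w+w_{k_M,M})
\]
that converge to $(\psi,s_0,t_0,E_0)$ in $\mathcal M$.

The functions $B^s$ and $a_0^{s,t,E}$ depend continuously on the parameters, locally uniformly on $\cU$. For $B^s$ this follows from Hypothesis \ref{hyp} i), ii) by interpolation. Since $C_M/k_M\to0$, Proposition \ref{key} yields
\[
\big(\chi_1(x_1)\cdots\chi_N(x_N)\,\cF(n,B^{s_0})\,a_0^{s_0,t_0,E_0},\psi\big)=0 .
\]
The $\chi_j$ are arbitrary. Moreover, finitely many choices of the initial value give leading amplitudes whose values span $\ran\Pi$ at every point near $x^0$. Since $\cF=\cF\Pi$, we conclude that
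\begin{equation}\label{orth}
\psi(x)\perp\ran\cF(n,B^{s_0}(x))
\end{equation}
for almost all $x$ near $x^0$. The free points have full measure, so \eqref{orth} holds for almost all $x\in O^N$.

\medskip
Let $n$ run through a countable dense set of tuples of pairwise nonparallel directions. By continuity in $n$, for almost every $x\in O^N$ the relation \eqref{orth} holds for all $n\in(S^2)^N$. The matrix $B^{s_0}_{1l}(x)$ is minus the Hessian of $U_{s_0}$ at $x_1-x_l$. It is real, and by Hypothesis \ref{hyp} iii) it is nonzero for almost all $x$. Lemma \ref{span} shows that $\psi(x)=0$ for almost all $x\in O^N$.
\end{proof}

\end{document}
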